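\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\0}{\emptyset}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\k}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\dom}{\mathfrak d}
\newcommand{\cf}{\operatorname{cf}}

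\begin{document}

\title{Large semifilters and $U(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D80, 03E04. Secondary: 22A15, 54D35, 03E05}
\keywords{semifilter, uniform ultrafilter, weak $P_{\kappa^+}$-set, singular cardinal, minimal left ideal, left-maximal idempotent}

\begin{abstract}
Brian and Verner proved that $(\w^*,+)$ has a minimal left ideal that is a weak $P$-set. Brian extended this to semigroups of regular cardinality, under a cancellation hypothesis. We show in ZFC that no restriction on the cardinality is needed.

For every infinite $\k$, every large semifilter on $\k$ carries an ultrafilter whose Stone dual is a weak $P_{\k^+}$-set in the space $U(\k)$ of uniform ultrafilters. In particular, $U(\k)$ always has weak $P_{\k^+}$-points (Baker and Kunen proved this for regular $\k$). We also show that the matrices used in the regular case may or may not exist for singular $\k$, which answers a question of Brian.

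It follows that, for any infinite semigroup $S$, if $U(S)$ contains a left ideal of $\b S$ at all, then it contains a minimal one that is a weak $P_{|S|^+}$-set. Also, for every infinite group $G$, some idempotent of $G^*$ is both minimal and left-maximal (Zelenyuk proved this for countable $G$).
\end{abstract}

\maketitle

\section{Introduction}

The theme of this paper is that a minimal left ideal can be made topologically remote from all other uniform ultrafilters, whatever the size of the underlying semigroup. This is known when the size is a regular cardinal, and most of our work goes into the singular case.

Recall that a closed subset $K$ of a space is a \emph{weak $P_{\k^+}$-set} if it misses the closure of every set of at most $\k$ points outside $K$. For $\k=\w$ these are the weak $P$-sets. Kunen \cite{Kun} found weak $P$-points in $\w^*$. Brian and Verner \cite{BV} carried his construction over to co-meager semifilters, and deduced that some minimal left ideal of $(\w^*,+)$ is a weak $P$-set. For regular $\k$, Baker and Kunen \cite{BK} found weak $P_{\k^+}$-points in $U(\k)$. Brian \cite{Brn} then combined the two arguments: if $S$ is a very weakly cancellative semigroup of regular size $\k$, then some minimal left ideal of $\b S$ is a weak $P_{\k^+}$-set in $U(S)$.

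Less was known for singular $\k$. Countably incomplete good ultrafilters on $\k$ avoid the closures of sets of \emph{fewer} than $\k$ other points (see \cite{Dow,BK,Ku2}). This falls just short for the algebraic applications, because an orbit $Sq$ can have $\k$ points. Simon \cite{Sim} treated a related problem, about limits of non-uniform ultrafilters, when $\cf(\k)=\w$. To our knowledge, even the existence of weak $P_{\k^+}$-points in $U(\k)$ has remained open for singular $\k$. We will prove the following.

\begin{maintheorem}
Let $\k$ be any infinite cardinal.
\begin{enumerate}
\item Every large semifilter on $\k$ carries an ultrafilter whose Stone dual is a weak $P_{\k^+}$-set in $U(\k)$.
\item Let $S$ be a semigroup of size $\k$ such that $U(S)$ contains a left ideal of $\b S$. Then some minimal left ideal $L \sub U(S)$ is a weak $P_{\k^+}$-set in $U(S)$.
\item If $S$ is left cancellative, then $(2)$ applies, $L$ is prime in $U(S)$, and its idempotents are left-maximal in $U(S)$. If $S$ embeds in a group, then $L$ can be chosen to have the last two properties in all of $S^*$.
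\end{enumerate}
\end{maintheorem}

In Section~\ref{sec:tree}, we obtain from Shelah's pcf theory a tree with levels of size less than $\k$ and with more than $\k$ branches. This tree lets us do without assumptions on cardinal arithmetic.

In Section~\ref{sec:hats}, we isolate a class of ``approximable'' hatfunctions, for which a Baker--Kunen recursion can be run at a singular cardinal. In Section~\ref{sec:weakp}, we combine three such hatfunctions to prove $(1)$.

In Section~\ref{sec:step}, we answer Brian's question from \cite{Brn} of whether the Baker--Kunen matrices exist for \emph{all} hatfunctions when $\k$ is singular. They do if $\square_\k$ holds, but not for certain $\k$ above a strongly compact cardinal. This explains why the proof for regular $\k$ has to be changed.

In Section~\ref{sec:applications}, we prove $(2)$ and $(3)$. These go beyond \cite{Brn} for regular $\k$ as well: no form of right cancellation is assumed in $(2)$, and the conclusion about $S^*$ is obtained there only for countable $S$. That conclusion extends a theorem of Zelenyuk \cite{Zel} from countable groups to all infinite groups.

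\section{Preliminaries}\label{sec:prelims}

Let $X$ be a set of infinite cardinality $\k$. A set is \emph{small} if it has size less than $\k$, and $A \sub^* B$ means that $A \setminus B$ is small. The space $\b X$ of ultrafilters on $X$ has basic clopen sets $\closure A = \set{y}{A \in y}$. We write $X^*$ for $\b X \setminus X$, and $U(X)$ for the closed subspace of \emph{uniform} ultrafilters, those with no small member.

A \emph{semifilter} on $X$ is a family $\G$, with $\0 \neq \G \subsetneq \mathcal P(X)$, such that $A \in \G$ and $A \sub^* B \sub X$ imply $B \in \G$. Thus $\G$ contains all co-small sets and no small ones. A \emph{filter on} $\G$ is a filter on $X$ that is included in $\G$ and contains the co-small sets. A maximal one is an \emph{ultrafilter on} $\G$. The \emph{Stone dual} of a filter $\F$ on $\G$ is the closed set $\tilde\F = \bigcap_{A \in \F}\closure A \sub U(X)$.

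Following \cite{Brn}, we call $\G$ \emph{large} if there are pairwise disjoint small sets $X_\a$, $\a<\k$, such that the union of any $\k$ of them is in $\G$. We refer to the $X_\a$ as \emph{blocks}. (In \cite{Brn} the blocks partition $X$. This can be arranged by adding at most one point to each.) The semifilter $[X]^\k$ is large, and for $\k=\w$ the large semifilters are exactly the co-meager ones.

The regular case of part $(1)$ of the Main Theorem is Theorem 4.1 of \cite{Brn}, which builds on \cite{BK} and \cite{BV}:

\begin{proposition}[Brian]\label{prop:regular}
If $\k$ is regular and $\G$ is a large semifilter on $X$, then there is an ultrafilter $\F$ on $\G$ such that $\tilde\F$ is a weak $P_{\k^+}$-set in $U(X)$.
\end{proposition}

Whenever $\k$ is singular, we put $\theta = \cf(\k)$ and fix a strictly increasing sequence $\seq{\k_n}{n<\theta}$, cofinal in $\k$, such that $\k_0>\theta^+$ and each $\k_n$ is the successor of a regular cardinal. The letters $k,l,m,n$ then denote ordinals below $\theta$, which need not be finite. ``For large $n$'' means for all $n$ in some nonempty final segment of $\theta$. Note that a union of fewer than $\theta$ small sets is small.

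We will use the following coloring theorem from \cite{To1}.

\begin{proposition}[Todor\v{c}evi\'c]\label{prop:coloring}
If $\lambda$ is the successor of a regular cardinal, there is a function $c_\lambda: [\lambda]^2 \to \lambda$ that maps $[Z]^2$ onto $\lambda$ for every $Z \in [\lambda]^\lambda$.
\end{proposition}

We regard $c_\lambda$ as a symmetric function of two variables, with $c_\lambda(\a,\a)=0$.

We also need one fact from pcf theory. For singular $\k$ and $b \sub \theta$, let $\Pi_b = \prod_{k \in b}\k_k$, ordered pointwise, and let $\dom(b)$ be the least size of a cofinal subset of $\Pi_b$. In particular $\dom(\0)=1$, and $\dom(b) \geq \k_k$ for every $k \in b$.

\begin{proposition}[Shelah]\label{prop:pcf}
If $\0 \neq b \sub \theta$, then $\lambda = \dom(b)$ is a regular cardinal. Moreover, there is a sequence $\seq{f_\a}{\a<\lambda}$ in $\Pi_b$ such that, for every $h \in \Pi_b$ and all sufficiently large $\a<\lambda$,
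$$\dom\big(\set{k \in b}{f_\a(k)<h(k)}\big) < \lambda.$$
\end{proposition}

In the usual notation, the set $a = \set{\k_k}{k \in b}$ satisfies $|a|<\min a$. The proposition says that $\cf(\prod a) = \max\operatorname{pcf}(a) = \lambda$, and that $\prod a$ has true cofinality $\lambda$ modulo the ideal $J_{<\lambda}[a]$. See \cite{She}, or Sections 3 and 4 of \cite{AM}.

\section{A tree with small levels}\label{sec:tree}

In this section $\k$ is singular. Since $\dom(\theta) \geq \k$, there is a least ordinal $\delta \leq \theta$ with $\dom(\delta) \geq \k$. It is a limit ordinal, because $\dom(m+1) \leq \dom(m)\cdot\k_m$. As $\dom(\delta)$ is regular, we have
$$\dom(\delta)>\k, \qquad\text{and}\qquad \dom(m)<\k \ \text{ for all } m<\delta.$$
For $\Phi \sub \Pi_\delta$ and $m<\delta$, write $\Phi\rest m = \set{f\rest m}{f \in \Phi}$.

\begin{lemma}\label{lem:tree}
There is a cofinal $\Phi \sub \Pi_\delta$ such that $\Phi\rest m$ is small for every $m<\delta$. In particular, $|\Phi|>\k$.
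\end{lemma}

If $\theta=\w$, or if $\k$ is a strong limit, then $\delta=\theta$ and $\Phi=\Pi_\theta$ works. The general case is an instance of Shelah's analysis of characteristic functions of elementary submodels (see \cite{She}, and Section 5 of \cite{AM}). We give the argument for completeness.

\begin{proof}
Fix a large regular $\chi$ and a well-ordering $\lhd$ of $H(\chi)$. Call $N$ \emph{suitable} if it is the union of a continuous increasing chain $\seq{N_i}{i<\theta^+}$ of elementary submodels of $(H(\chi),\in,\lhd)$, each of size $\theta^+$, such that $N_i \in N_{i+1}$, $\theta^+ \sub N_0$, and $\seq{\k_n}{n<\theta} \in N_0$. For $M$ of size $\theta^+$, define $\operatorname{ch}_M \in \Pi_\theta$ by $\operatorname{ch}_M(k) = \sup(M \cap \k_k)$. For $b \sub \theta$, let
$$\Phi_b = \set{\operatorname{ch}_N \rest b}{N \text{ is suitable and } b \in N}.$$

\begin{claim}
$|\Phi_b| \leq \dom(b)$ for every $b \sub \theta$.
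\end{claim}

\begin{proof}[Proof of Claim]
We use induction on $\lambda = \dom(b)$. The case $b=\0$ is trivial, so assume $b \neq \0$. Then $\lambda$ is regular and greater than $\theta^+$. Let $\seq{f_\a}{\a<\lambda}$ be the $\lhd$-least sequence as in Proposition~\ref{prop:pcf}, and let $H$ be the $\lhd$-least cofinal subset of $\Pi_b$ of size $\lambda$. For $\a<\lambda$ and $h \in H$, put
$$b(\a,h) = \set{k \in b}{f_\a(k)<h(k)}.$$

Suppose $\gamma<\lambda$ has cofinality $\theta^+$. For $k \in b$, let $g_\gamma(k)$ be the least value of $\sup_{\a \in C}f_\a(k)$ as $C$ ranges over the clubs of $\gamma$. By intersecting at most $\theta$ clubs, we get a club $C_\gamma$ of $\gamma$ such that $g_\gamma = \sup_{\a \in C}f_\a$ for every club $C \sub C_\gamma$.

Now let $N$ be suitable with $b \in N$. After discarding an initial part of the chain, we may assume $b \in N_0$. Then $\lambda$, $H$, and $\seq{f_\a}{\a<\lambda}$ are in $N_0$ too. The ordinals $\sup(N_i \cap \lambda)$, $i<\theta^+$, belong to $N$ and form a strictly increasing continuous sequence with limit $\gamma = \sup(N \cap \lambda)<\lambda$. So $\cf(\gamma)=\theta^+$, and there is a club $C \sub C_\gamma \cap N$. For $\a \in C$, all values of $f_\a$ lie in $N$. Hence $g_\gamma \leq \operatorname{ch}_N\rest b$.

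Let $e = \set{k \in b}{g_\gamma(k)<\operatorname{ch}_N(k)}$. Since $|e| \leq \theta$, there is a single $i<\theta^+$ such that $g_\gamma(k)<\operatorname{ch}_{N_i}(k)$ for all $k \in e$. As $\operatorname{ch}_{N_i} \in N$, some $h \in H \cap N$ satisfies $h \geq \operatorname{ch}_{N_i}\rest b$. By elementarity, there is an ordinal in $N \cap \lambda$ beyond which $\dom(b(\a,h))<\lambda$. Pick $\a \in C$ above that ordinal. Then $b(\a,h) \in N$, and $e \sub b(\a,h)$ because $f_\a \leq g_\gamma$.

Thus $\operatorname{ch}_N \rest b$ agrees with $g_\gamma$ outside $b(\a,h)$, and its restriction to $b(\a,h)$ belongs to $\Phi_{b(\a,h)}$. By the inductive hypothesis, the latter set has size less than $\lambda$. There are at most $\lambda$ triples $(\gamma,\a,h)$, so $|\Phi_b| \leq \lambda$.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Let $\Phi=\Phi_\delta$. Every ordinal $\leq\theta$ belongs to every suitable model, so for $m<\delta$ the set $\Phi\rest m = \Phi_m$ has size at most $\dom(m)<\k$. Each $h \in \Pi_\delta$ belongs to some suitable $N$, and then $h \leq \operatorname{ch}_N\rest\delta$. So $\Phi$ is cofinal.
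\end{proof}

\section{Approximable hatfunctions}\label{sec:hats}

In this section $\k$ is singular, and $\G$ is a large semifilter on a set $X$ of size $\k$.

We adapt a notion of Baker and Kunen \cite{BK}, allowing an arbitrary index set. A \emph{hatfunction} on a set $\Lambda$ is a $\sub$-monotone map $p \mapsto \widehat p$ from $[\Lambda]^{<\w}$ to $[\k]^{<\w}$ with $\widehat\0=\0$. Let us say that a filter $\F$ \emph{respects} this hatfunction if, for every sequence $\seq{U_\xi}{\xi<\k}$ in $\F$, there are sets $V_\a \in \F$, $\a \in \Lambda$, such that
$$\bigcap_{\a \in p}V_\a \sub^* U_\xi \qquad\text{whenever } p \in [\Lambda]^{<\w} \text{ and } \xi \in \widehat p.$$
We will also apply this to shorter sequences, padding them with copies of $X$.

The hatfunctions we can handle are those that can be computed, in the limit, from $\theta$ small tables. Precisely, a hatfunction on $\Lambda$ is \emph{approximable} if there are nonempty small sets $\J_n \sub \mathcal P(\Lambda) \times [\k]^{<\w}$, $n<\theta$, such that for each nonempty finite $p \sub \Lambda$ the following hold for large $n$:
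\begin{itemize}
\item[(A1)] there is $(Q,r) \in \J_n$ with $p \sub Q$ and $r=\widehat p$;
\item[(A2)] if $(Q,r) \in \J_n$ and $p \sub Q$, then $\widehat p \sub r$.
\end{itemize}

\begin{theorem}\label{thm:hats}
Given finitely many approximable hatfunctions, there are $2^{2^\k}$ ultrafilters on $\G$, with pairwise disjoint Stone duals, that respect all of them.
\end{theorem}

The proof is a recursion of length $2^\k$ on the pattern of \cite{Kun,BK,BV,Brn}, kept alive by an independent matrix. Our matrix is a version of the independent family of functions of Engelking and Kar\l owicz \cite{EK}, built separately on each of $\theta$ small levels. Any error confined to boundedly many levels will then be small.

\begin{lemma}\label{lem:matrix}
Let $\seq{\nu_n}{n<\theta}$ be a sequence of nonzero cardinals below $\k$. There are pairwise disjoint small sets $Z_n \sub X$, $n<\theta$, and functions $g_\eta$, $\eta \sub \k$, defined on $Z=\bigcup_{n<\theta}Z_n$ and satisfying $g_\eta[Z_n] \sub \nu_n$, with the following property. For $f \in \prod_{n<\theta}\nu_n$, let
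$$[\eta,f] = \bigcup_{n<\theta}\set{x \in Z_n}{g_\eta(x)=f(n)}.$$
Then $[\eta_1,f_1] \cap \dots \cap [\eta_j,f_j] \in \G$ for any finitely many distinct $\eta_1,\dots,\eta_j$ and any $f_1,\dots,f_j$.
\end{lemma}

We call $[\eta,f]$ a \emph{cell} in \emph{row} $\eta$.

\begin{proof}
Let $X_\a$, $\a<\k$, be the blocks of $\G$, and let $\mu_n = (\k_n+\nu_n)^+<\k$. Choose by recursion pairwise disjoint $I_n \in [\k]^{\mu_n}$ such that $Z_n = \bigcup_{\a \in I_n}X_\a$ is small. To see that this is possible, note that fewer than $\k$ indices have been used before stage $n$. Since $\mu_n$ is regular and greater than $\theta$, among any $\mu_n$ unused indices there are $\mu_n$ that satisfy $|X_\a| \leq \k_m$ for one and the same $m$.

There are at most $\mu_n$ pairs $(s,\varphi)$ with $s \in [\k_n]^{<\w}$ and $\varphi: \mathcal P(s) \to \nu_n$. Assign such a pair $(s_\a,\varphi_\a)$ to each $\a \in I_n$, using every pair $\mu_n$ times. For $\a \in I_n$ and $x \in X_\a$, put
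$$g_\eta(x) = \varphi_\a(\eta \cap s_\a).$$

Given distinct $\eta_1,\dots,\eta_j$, choose a finite $s \sub \k$ such that the sets $\eta_i \cap s$ are distinct. For large $n$ we have $s \sub \k_n$, and there is $\varphi:\mathcal P(s) \to \nu_n$ with $\varphi(\eta_i \cap s)=f_i(n)$ for all $i$. For such $n$, the intersection of the cells $[\eta_i,f_i]$ includes $\mu_n$ blocks indexed in $I_n$. It therefore includes $\k$ blocks altogether, and so it belongs to $\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hats}]
Fix witnesses $\seq{\J_n}{n<\theta}$ for each of the given hatfunctions. Choose infinite cardinals $\nu_n<\k$ that bound the sizes of the finitely many sets $\J_n$, and apply Lemma~\ref{lem:matrix}.

Let $\F$ be a filter on $X$ containing the co-small sets, and let $R$ be a set of rows. Call $(\F,R)$ \emph{independent} if $C \cap D \in \G$ whenever $C \in \F$ and $D$ is an intersection of finitely many cells from distinct rows in $R$. We allow the empty intersection $D=X$, so independence implies that $\F$ is a filter on $\G$. There are two ways in which we need to extend an independent pair $(\F,R)$.

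\smallskip
(a) \emph{For every $B \sub X$, there is an independent pair $(\F',R')$, with $\F \sub \F'$ and $R'$ cofinite in $R$, such that either $B \in \F'$ or else $B \cap C \notin \G$ for some $C \in \F'$.}

If $B$ can be added to $\F$ without losing independence, add it. Otherwise $B \cap C \cap D \notin \G$ for some $C \in \F$ and some intersection $D$ of cells from finitely many distinct rows in $R$. In that case add $D$ to $\F$ and delete those rows from $R$.

\smallskip
(b) \emph{Fix one of the given hatfunctions, a sequence $\seq{U_\xi}{\xi<\k}$ in $\F$, and a row $\eta \in R$. There are sets $V_\a$, $\a \in \Lambda$, with $\bigcap_{\a \in p}V_\a \sub^* U_\xi$ for all finite $p$ and all $\xi \in \widehat p$, such that $(\F',R\setminus\{\eta\})$ is independent, where $\F'$ is generated by $\F$ and the $V_\a$.}

List $\J_n$ as $\set{(Q_{n,i},r_{n,i})}{i<\nu_n}$, with repetitions if necessary. For $x \in Z_n$, let $(Q_x,r_x)$ be the pair with index $i=g_\eta(x)$. Define
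$$V_\a = \set{x \in Z}{\a \in Q_x, \text{ and } x \in U_\xi \text{ for all } \xi \in r_x}.$$
Let $p \sub \Lambda$ be finite and nonempty, and choose $m$ such that (A1) and (A2) hold for $p$ at every $n \geq m$. If $\xi \in \widehat p$, then (A2) shows that $\bigcap_{\a \in p}V_\a \setminus U_\xi$ is included in the small set $\bigcup_{n<m}Z_n$. By (A1), there is $f \in \prod_{n<\theta}\nu_n$ such that $p \sub Q_{n,f(n)}$ and $r_{n,f(n)}=\widehat p$ for all $n \geq m$. Then
$$[\eta,f] \cap \bigcap_{\xi \in \widehat p}U_\xi \ \sub^* \ \bigcap_{\a \in p}V_\a.$$
So every member of $\F'$ includes, up to a small set, the intersection of a member of $\F$ with a cell in row $\eta$. This gives the independence of $(\F',R\setminus\{\eta\})$ and proves (b).

\smallskip
Split the rows into two sets $R_0$ and $R_1$, each of size $2^\k$, and fix $\varepsilon: R_1 \to 2$. Let $\F_0$ be generated by the co-small sets together with the cells $g_\eta^{-1}(\varepsilon(\eta))$, $\eta \in R_1$. Then $(\F_0,R_0)$ is independent.

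There are $2^\k$ tasks of types (a) and (b), given by subsets of $X$ and by $\k$-sequences of subsets of $X$. List them in order type $2^\k$ so that each occurs cofinally often. Starting from $(\F_0,R_0)$, perform the tasks in turn, skipping a task of type (b) if its sequence does not lie in the current filter. At limit stages take the union of the filters and the intersection of the sets of rows, which preserves independence. Each step costs finitely many rows, so rows remain available at every stage.

Let $\F$ be the union of the resulting filters. By (a), it is an ultrafilter on $\G$. Since $\cf(2^\k)>\k$, every $\k$-sequence in $\F$ lies in the filter from some stage on. Hence, by (b), $\F$ respects the given hatfunctions. Finally, the filters obtained from two different choices of $\varepsilon$ contain disjoint sets.
\end{proof}

\section{Weak $P_{\k^+}$-sets for every $\k$}\label{sec:weakp}

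We can now prove part $(1)$ of the Main Theorem.

\begin{theorem}\label{thm:main}
Let $\G$ be a large semifilter on a set $X$ of infinite cardinality $\k$. There is an ultrafilter $\F$ on $\G$ such that $\tilde\F$ is a weak $P_{\k^+}$-set in $U(X)$. If $\k$ is singular, there are $2^{2^\k}$ such ultrafilters with pairwise disjoint Stone duals.
\end{theorem}

By Proposition~\ref{prop:regular}, we may assume that $\k$ is singular. Fix $\delta$ and $\Phi$ as in Section~\ref{sec:tree}.

Baker and Kunen separate their point from $\k$ given ultrafilters by a single application of a single hatfunction. We will use three hatfunctions, feeding the output of each into the next. The first disposes of small sets of ultrafilters. The second disposes of all the given ultrafilters except for an increasing union of $\delta$ sets, each of which is already separated from $\tilde\F$. The third disposes of that union.

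\smallskip
\textbf{(I)} Let $K = \{\theta^+\} \cup \set{\k_n}{n<\theta}$ and $\Lambda_1 = \set{(\lambda,\a)}{\lambda \in K,\ \a<\lambda}$. For finite $p \sub \Lambda_1$, let
$$\widehat p = \set{c_\lambda(\a,\b)}{(\lambda,\a),(\lambda,\b) \in p}.$$

\textbf{(II)} For $k<\theta$ and $\a,\b<\k_k$, let $d_k(\a,\b)$ be $c_{\k_k}(\a,\b)$ if this is below $\theta^+$, and $0$ otherwise. If $l<\delta$ and $u,v$ are members of $\Phi$, or restrictions of such to an ordinal $\geq l$, put
$$d(l,u,v) = \sup_{k<l}d_k(u(k),v(k)) < \theta^+.$$
Let $\Lambda_2$ be the disjoint union of $\delta$ and $\Phi$. For finite $p \sub \Lambda_2$, let
$$\widehat p = \set{d(l,f,g)}{l \in p \cap \delta \text{ and } f,g \in p \cap \Phi}.$$

\textbf{(III)} Fix distinct $e_\a \in \Phi$, $\a<\k^+$. For distinct sequences $u,v$ of the same length, let $\Delta(u,v)$ be the least $k$ with $u(k) \neq v(k)$. Let $\Lambda_3=\k^+$. For finite $p \sub \Lambda_3$, let
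$$\widehat p = \set{\Delta(e_\a,e_\b)}{\a,\b \in p \text{ and } \a \neq \b}.$$

\begin{lemma}\label{lem:three}
The hatfunctions \emph{(I)}, \emph{(II)}, and \emph{(III)} are approximable.
\end{lemma}

\begin{proof}
For (I), write $\Lambda_1$ as an increasing union of small sets $\Gamma_n$, $n<\theta$, and let $\J_n = \set{(q,\widehat q\,)}{q \in [\Gamma_n]^{<\w}}$. Then (A1) holds as soon as $p \sub \Gamma_n$, and (A2) holds by monotonicity.

For (II), suppose that $m<\delta$, that $m \leq n$, and that $s \sub m+1$ and $P \sub \Phi\rest m$ are finite. For each such choice, put into $\J_n$ the pair
$$Q = s \cup \set{f \in \Phi}{f\rest m \in P}, \qquad r = \set{d(l,u,v)}{l \in s,\ u,v \in P}.$$
There are fewer than $\theta$ choices of $m$, so $\J_n$ is small by Lemma~\ref{lem:tree}. Condition (A2) holds for all $n$, because $d(l,f,g)=d(l,f\rest m,g\rest m)$ when $l \leq m$. For (A1), take $s=p \cap \delta$, any $m<\delta$ with $s \sub m+1$, and $P = (p \cap \Phi)\rest m$. This works for all $n \geq m$.

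For (III), we first fix $t_\a \in \Pi_\theta$, $\a<\k^+$, such that whenever $\a<\b$ we have $t_\a(n)<t_\b(n)$ for large $n$. These come from the usual recursion: choose an injection $\varphi_\b:\b \to \k$, and let
$$t_\b(n) = \sup\set{t_\a(n)+1}{\a<\b \text{ and } \varphi_\b(\a)<\k_n^-},$$
where $\k_n^-$ is the cardinal predecessor of $\k_n$.

Now suppose that $m<\delta$, that $m \leq n$, and that $\pi$ is an injective function from a finite subset of $\k_n$ into $\Phi\rest m$. For each such choice, put into $\J_n$ the pair
\begin{align*}
Q &= \set{\a<\k^+}{(t_\a(n),\,e_\a\rest m) \in \pi},\\
r &= \set{\Delta(u,v)}{u,v \in \operatorname{ran}\pi \text{ and } u \neq v}.
\end{align*}
Again $\J_n$ is small. Fix a finite $p \sub \k^+$. For large $n$, the ordinals $t_\a(n)$, $\a \in p$, are distinct, and we consider only such $n$. If $p \sub Q$ for a pair as above, then the injectivity of $\pi$ shows that the sequences $e_\a\rest m$, $\a \in p$, are distinct members of $\operatorname{ran}\pi$. Hence $\Delta(e_\a,e_\b) = \Delta(e_\a\rest m,e_\b\rest m) \in r$ for distinct $\a,\b \in p$, which is (A2). For (A1), choose $m<\delta$ such that the $e_\a\rest m$, $\a \in p$, are distinct. For large $n \geq m$, the function $\pi = \set{(t_\a(n),e_\a\rest m)}{\a \in p}$ gives the required pair.
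\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hats} and Lemma~\ref{lem:three}, it is enough to show that if a filter $\F$ on $\G$ respects (I), (II), and (III), then $\tilde\F$ is a weak $P_{\k^+}$-set in $U(X)$.

Fix $Y \sub U(X)\setminus\tilde\F$ with $|Y| \leq \k$. Call $Y' \sub Y$ \emph{negligible} if some member of $\F$ belongs to no $y \in Y'$. Singletons are negligible, and so is the union of two negligible sets. Our goal is to show that $Y$ is negligible. Since each $y \in Y$ is uniform, $A \in y$ and $A \sub^* B$ imply $B \in y$.

The first step is the familiar argument that good ultrafilters are weak $P_\k$-points (compare \cite{Ku2}).

\begin{claim}
Let $\lambda \in K$ and $\nu<\lambda$, and let $Y_\xi$, $\xi<\nu$, be negligible. There are $W_\a \in \F$, $\a<\lambda$, such that $\set{\a}{W_\a \in y}$ is bounded in $\lambda$ for every $y \in \bigcup_{\xi<\nu}Y_\xi$.
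\end{claim}

\begin{proof}[Proof of Claim]
Let $U_\xi \in \F$ witness that $Y_\xi$ is negligible. By (I), there are $W_\a \in \F$, $\a<\lambda$, with $W_\a \cap W_\b \sub^* U_\xi$ whenever $c_\lambda(\a,\b)=\xi<\nu$. If $y \in Y_\xi$, then $c_\lambda$ omits the value $\xi$ on pairs from $\set{\a}{W_\a \in y}$. By Proposition~\ref{prop:coloring}, this set has size less than $\lambda$.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Every small $Y' \sub Y$ is negligible. Indeed, apply the Claim to the singletons of $Y'$, with $\lambda=\k_n>|Y'|$. Since $\lambda$ is regular, some $W_\a$ belongs to no member of $Y'$.

Thus $Y$ is a union of $\theta$ negligible sets, and we may apply the Claim again with $\lambda=\theta^+$. We obtain sets $W_\zeta \in \F$, $\zeta<\theta^+$, and for each $y \in Y$ an ordinal $\zeta_y<\theta^+$, such that
\begin{equation}\label{eq:bound}
W_\zeta \in y \quad\text{implies}\quad \zeta<\zeta_y.
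\end{equation}

Next apply (II) to $\seq{W_\zeta}{\zeta<\theta^+}$. This gives sets $E_l \in \F$, $l<\delta$, and $V_f \in \F$, $f \in \Phi$, such that
\begin{equation}\label{eq:second}
E_l \cap V_f \cap V_g \sub^* W_{d(l,f,g)} \qquad\text{for all } l<\delta \text{ and } f,g \in \Phi.
\end{equation}
Let $Y_0$ consist of those $y \in Y$ for which $\set{l}{E_l \in y}$ is unbounded in $\delta$, and let $Y_1 = Y \setminus Y_0$. We show that both sets are negligible.

Fix $y \in Y_0$ and $k<\delta$, and choose $l>k$ with $E_l \in y$. If $V_f,V_g \in y$, then \eqref{eq:bound} and \eqref{eq:second} give
$$d_k(f(k),g(k)) \leq d(l,f,g) < \zeta_y.$$
So $c_{\k_k}$ omits the value $\zeta_y$ on pairs from $\set{f(k)}{f \in \Phi,\ V_f \in y}$. By Proposition~\ref{prop:coloring}, this set is bounded by some $h_y(k)<\k_k$. We have defined a function $h_y \in \Pi_\delta$ such that $V_f \in y$ implies $f \leq h_y$. Since $\dom(\delta)>\k$, the set $\set{h_y}{y \in Y_0}$ is not cofinal in $\Pi_\delta$. But $\Phi$ is cofinal, so some $f \in \Phi$ lies below no $h_y$. Then $V_f$ witnesses that $Y_0$ is negligible.

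Finally, apply (III) to $\seq{E_l}{l<\delta}$. This gives sets $V'_\a \in \F$, $\a<\k^+$, such that
$$V'_\a \cap V'_\b \sub^* E_{\Delta(e_\a,e_\b)} \qquad\text{whenever } \a \neq \b.$$
Fix $y \in Y_1$, and choose $m<\delta$ such that $E_l \notin y$ for all $l \geq m$. If $\a \neq \b$ and $V'_\a,V'_\b \in y$, then $\Delta(e_\a,e_\b)<m$. In other words, $\a \mapsto e_\a\rest m$ maps $\set{\a}{V'_\a \in y}$ injectively into the small set $\Phi\rest m$. As $|Y_1| \leq \k$, some $V'_\a$ belongs to no member of $Y_1$. So $Y_1$ is negligible as well.
\end{proof}

Taking $\G=[\k]^\k$ removes the regularity hypothesis from the existence theorem of Baker and Kunen:

\begin{corollary}\label{cor:points}
For every infinite cardinal $\k$, there is a weak $P_{\k^+}$-point in $U(\k)$.
\end{corollary}

\begin{remark}
In ZFC alone, $\k^+$ cannot be raised to $\k^{++}$ in Corollary~\ref{cor:points}. The space $U(\k)$ has weight at most $2^\k$ and has no isolated points. So if $2^\k=\k^+$, each of its points is in the closure of a set of at most $\k^+$ other points.
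\end{remark}

\section{Step families and $\square_\k$}\label{sec:step}

The proofs in \cite{BK} and \cite{Brn} rest on the following objects. Fix a hatfunction on $\k^+$ and a large semifilter $\G$ on $X$, where $|X|=\k$. A \emph{step family} consists of pairwise disjoint sets $E_r \sub X$, $r \in [\k]^{<\w}$, and sets $A_\a \sub X$, $\a<\k^+$, such that for every finite $p \sub \k^+$, writing $A_p = \bigcap_{\a \in p}A_\a$ (and $A_\0=X$),
\begin{itemize}
\item[(S1)] $A_p \cap \bigcup\set{E_r}{\widehat p \not\sub r}$ is small;
\item[(S2)] $A_p \cap E_r \in \G$ whenever $\widehat p \sub r$.
\end{itemize}
An indexed collection of step families is \emph{independent} if, whenever we choose one set as in (S2) from each of finitely many of the families, the intersection is in $\G$.

For regular $\k$, every hatfunction on $\k^+$ admits $2^\k$ independent step families. Brian asks whether this is true for singular $\k$ (Question 4.4 in the arXiv version of \cite{Brn}), and observes that a positive answer would extend Proposition~\ref{prop:regular} to such $\k$. Unlike Theorem~\ref{thm:main}, the answer depends on the model of set theory.

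\begin{theorem}\label{thm:step}
Let $\k$ be singular, and let $\G$ be a large semifilter on $\k$.
\begin{enumerate}
\item If $\square_\k$ holds, then every hatfunction on $\k^+$ admits $2^\k$ independent step families.
\item If $\k$ is a strong limit of cofinality $\w$ and $\k^+$ carries a countably complete uniform ultrafilter, then some hatfunction on $\k^+$ admits no step family.
\end{enumerate}
\end{theorem}

In the constructible universe, $(1)$ applies to all singular $\k$. On the other hand, $(2)$ applies to every strong limit of cofinality $\w$ above a strongly compact cardinal.

\begin{proof}
For $(1)$, we use the function $\rho:[\k^+]^2 \to \k$ that Todor\v{c}evi\'c derives from $\square_\k$ in Chapter 7 of \cite{To2}. For all $\a<\b<\gamma<\k^+$ and all infinite cardinals $\nu<\k$, it satisfies
\begin{gather*}
\rho(\a,\gamma) \leq \max\{\rho(\a,\b),\rho(\b,\gamma)\}, \qquad \rho(\a,\b) \leq \max\{\rho(\a,\gamma),\rho(\b,\gamma)\},\\
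|\set{\xi<\b}{\rho(\xi,\b) \leq \nu}| \leq \nu.
\end{gather*}
As in \cite{To2}, consider the sets $D_n(\b) = \{\b\} \cup \set{\a<\b}{\rho(\a,\b) \leq \k_n}$ and their order types $o_n(\b)<\k_n^+$. If $\a \in D_n(\b)$, the two inequalities give $D_n(\a)=D_n(\b) \cap (\a+1)$. Hence $o_n$ is injective on $D_n(\b)$.

For finite $P \sub \k_n^+$, let $p_n(\b,P)$ be the finite set $\set{\a \in D_n(\b)}{o_n(\a) \in P}$. For finite $r \sub \k_n$, let
$$Q_n(P,r) = \set{\b<\k^+}{o_n(\b) \in P \text{ and } \widehat{p_n(\b,P)} \sub r}.$$
Let $\J_n$ be the small set of all pairs $(Q_n(P,r),r)$.

Let $p$ be finite with largest element $\b$, and let $n$ be large enough that $p \sub D_n(\b)$. If $p \sub Q_n(P,r)$, then $p \sub p_n(\b,P)$, and so $\widehat p \sub r$. This is (A2). Conversely, if $P=o_n[p]$, then $p_n(\a,P)=p \cap (\a+1)$ for every $\a \in p$. So $p \sub Q_n(P,r)$ whenever $\widehat p \sub r \sub \k_n$, and this is trivially true for $p=\0$ as well.

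Apply Lemma~\ref{lem:matrix} with $\nu_n=|\J_n|$. As in the proof of Theorem~\ref{thm:hats}, each row $\eta$ assigns a pair $(Q_x,r_x) \in \J_n$ to each $x \in Z_n$. Put
$$E^\eta_r = \set{x \in Z}{r_x=r}, \qquad A^\eta_\a = \set{x \in Z}{\a \in Q_x}.$$
Then (S1) follows from (A2). By the previous paragraph, if $\widehat p \sub r$ then $A^\eta_p \cap E^\eta_r$ includes a cell in row $\eta$, up to a small set. This gives both (S2) and independence.

For $(2)$, fix injections $\varphi_\b:\b \to \k$ for $\b<\k^+$, and let
$$\widehat p = \set{\varphi_\b(\a)}{\a,\b \in p \text{ and } \a<\b}.$$
Suppose this hatfunction has a step family. For $\a<\b$, the set
$$B_{\a\b} = A_\a \cap A_\b \cap \bigcup\set{E_r}{\varphi_\b(\a) \notin r}$$
is small by (S1). Choose $n(\a,\b)=n<\w$ such that $|B_{\a\b}| \leq \k_n$ and $\varphi_\b(\a)<\k_n$. For fixed $\b$ and $n$, there are at most $\k_n$ ordinals $\a<\b$ with $n(\a,\b)=n$. So by (S2) we can choose a point
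$$x(\a,\b) \in A_\a \cap A_\b \cap E_{\{\varphi_\b(\a)\}}$$
that lies outside every $B_{\a'\b}$ with $n(\a',\b)=n(\a,\b)$. Since $\varphi_\b$ is injective, it follows that
\begin{equation}\label{eq:private}
x(\a,\b) \notin A_{\a'} \quad\text{if } \a'<\b,\ \a' \neq \a, \text{ and } n(\a',\b)=n(\a,\b).
\end{equation}

Let $\mathcal U$ be a countably complete uniform ultrafilter on $\k^+$. For each $\a$ there are $n_\a,m_\a<\w$ such that
$$T_\a = \set{\b>\a}{n(\a,\b)=n_\a \text{ and } x(\a,\b)<\k_{m_\a}} \in \mathcal U.$$
As $\k$ is a strong limit, there are only $\k$ possibilities for the triple $(n_\a,m_\a,A_\a \cap \k_{m_\a})$. Take $\a \neq \a'$ with the same triple, and take $\b \in T_\a \cap T_{\a'}$. Then $x(\a,\b) \in A_\a \cap \k_{m_\a} \sub A_{\a'}$, contrary to \eqref{eq:private}.
\end{proof}

\section{Applications to algebra}\label{sec:applications}

In this section $S$ is a discrete semigroup of arbitrary infinite size $\k$. Its operation extends to $\b S$ in the usual way: $A \in pq$ if and only if $\set{s}{s^{-1}A \in q} \in p$, where $s^{-1}A=\set{t \in S}{st \in A}$.

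We will use the following standard facts from \cite{HS}. For every $q$, the left ideal $\b S\,q$ is the closure of $Sq$. Every left ideal includes a minimal one. A minimal left ideal $L$ is closed and contains an idempotent, and every idempotent $e \in L$ satisfies $qe=q$ for all $q \in L$. The idempotents lying in minimal left ideals are called \emph{minimal}.

Let $T$ be $U(S)$ or $S^*$. A left ideal $L \sub T$ is \emph{prime in} $T$ if $p \in \b S$, $q \in T$, and $pq \in L$ together imply $q \in L$. For idempotents, $e \leq_L q$ means $eq=e$. An idempotent $e \in T$ is \emph{left-maximal in} $T$ if $e \leq_L q$ implies $q \leq_L e$ for all idempotents $q \in T$.

A set $A \sub S$ is \emph{thick} if for every finite $F \sub S$ there is $g \in S$ with $Fg \sub A$. Equivalently, the closed set
$$A^\circ = \bigcap_{s \in S}\closure{s^{-1}A} = \set{q \in \b S}{\b S\,q \sub \closure A}$$
is nonempty, that is, $\closure A$ includes a left ideal. Call $A$ \emph{uniformly thick} if $A\setminus B$ is thick for every small $B$. By compactness, this happens exactly when $\closure A \cap U(S)$ includes a left ideal of $\b S$. Part $(2)$ of the Main Theorem is therefore the case $A=S$ of the next result. The passage from thick sets to minimal left ideals in its proof follows \cite{BV,Brn}.

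\begin{theorem}\label{thm:ideal}
If $A \sub S$ is uniformly thick, then there is a minimal left ideal $L$ of $\b S$ such that $L \sub \closure A \cap U(S)$ and $L$ is a weak $P_{\k^+}$-set in $U(S)$. If $\k$ is singular, there are $2^{2^\k}$ such ideals.
\end{theorem}

\begin{proof}
Let $\G$ be the semifilter of all $C \sub S$ such that $C \cap A$ is uniformly thick. To see that $\G$ is large, write $S=\set{s_\xi}{\xi<\k}$ and define blocks by recursion. At stage $\a$, choose for each finite $F \sub \set{s_\xi}{\xi \leq \a}$ a translate $Fg \sub A \setminus \bigcup_{\b<\a}X_\b$, and let $X_\a$ be the union of these translates. The set $X_\a$ is finite for finite $\a$, and has size at most $|\a|$ otherwise. So $\bigcup_{\b<\a}X_\b$ is always small, and the recursion can continue. A union of $\k$ blocks is thick, and it still includes $\k$ blocks after a small set is removed. Hence it is in $\G$.

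By Theorem~\ref{thm:main}, it remains to check that if $\F$ is an ultrafilter on $\G$, then $\tilde\F$ is a minimal left ideal included in $\closure A$. The nonempty closed sets $(C \cap A)^\circ$, $C \in \F$, are directed downward, so they have a common point $q$. Choose a minimal left ideal $L \sub \b S\,q$. Then $L \sub \tilde\F \cap \closure A \sub U(S)$. Consequently $\set{C \sub S}{L \sub \closure C}$ is a filter on $\G$ extending $\F$, and so it equals $\F$. Since $L$ is closed, $\tilde\F=L$.
\end{proof}

Part $(3)$ of the Main Theorem is our last result. Its first assertion is deduced from Theorem~\ref{thm:ideal} by the argument that Brian uses in \cite{Brn}.

\begin{theorem}\label{thm:prime}
Let $S$ be an infinite left cancellative semigroup of size $\k$. Then some minimal left ideal $L \sub U(S)$ is a weak $P_{\k^+}$-set in $U(S)$. Moreover,
\begin{enumerate}
\item any such $L$ is prime in $U(S)$, and its idempotents are both minimal and left-maximal in $U(S)$;
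\item if $S$ embeds in a group, then $L$ can be chosen to be prime in $S^*$, and its idempotents are then left-maximal in $S^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By left cancellation, $s^{-1}B$ is small whenever $B$ is. So $S$ is uniformly thick, and Theorem~\ref{thm:ideal} provides $L$.

Left-maximality follows from primeness in both $(1)$ and $(2)$. Indeed, if $e \in L$ and $q$ are idempotents with $eq=e$, then primeness gives $q \in L$, and hence $qe=q$.

For $(1)$, fix an idempotent $e \in L$, a point $q \in U(S)\setminus L$, and $s \in S$. Left multiplication by $s$ is injective on $S$, so it is injective on $\b S$ and preserves uniformity. If $sq \in L$, then $sqe=sq$, and so $q=qe \in L$, a contradiction. Thus $Sq$ is a subset of $U(S)\setminus L$ of size at most $\k$, and its closure $\b S\,q$ misses $L$.

For $(2)$, let $S$ be a subsemigroup of a group $G$. We will place $L$ in the closure of a very sparse thick set, obtained by the kind of recursion commonly used to build thin subsets of groups. Let $\seq{F_j}{j<\k}$ list the nonempty finite subsets of $S$, each one $\k$ times. Choose $g_j \in S$ by recursion so that, writing
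$$B_j=F_jg_j, \qquad A_j=\bigcup_{i<j}B_i, \qquad D_j=A_jA_j^{-1} \sub G,$$
we have $B_j \cap D_jA_j=\0$. This is possible because only a small set of values of $g_j$ is excluded. Since $A_j \sub D_jA_j$, the sets $B_j$ are pairwise disjoint. A small set meets fewer than $\k$ of them, so $A=\bigcup_{j<\k}B_j$ is uniformly thick. Use Theorem~\ref{thm:ideal} to choose $L \sub \closure A$.

For $h \in G$, call $z \in A$ \emph{$h$-crossing} if $z \in B_i$ and $hz \in B_{i'}$ for some $i \neq i'$. We claim that there are only finitely many $h$-crossing points. Given one, let $j=\max\{i,i'\}$. Then $h \in D_{j+1}$. Also $h \notin D_j$: otherwise, as $D_j=D_j^{-1}$, whichever of $z$ and $hz$ lies in $B_j$ would lie in $D_jA_j$. Since the sets $D_j$ increase, $j$ is determined by $h$. So all $h$-crossing points belong to the finite set $B_j \cup h^{-1}B_j$, as claimed.

By $(1)$, it is enough to show that $\b S\,q$ misses $L$ when $q \in S^*\setminus U(S)$. If $A \notin sq$ for all $s \in S$, then $\b S\,q$ misses $\closure A$ and we are done. Otherwise fix $s \in S$ with $A \in sq$, and fix a small $C \in q$. Let $B$ be the union of those $B_j$ that meet $sC$. This is a small set.

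Suppose $t \in S$ and $A \in tq$. Since $q$ is non-principal, it contains the set of all $z \in C$ such that $sz \in A$, $tz \in A$, and $sz$ is not $ts^{-1}$-crossing. For every such $z$, the points $sz$ and $tz$ lie in the same $B_j$, and so $tz \in B$. Thus $B \in tq$. We have shown that $A\setminus B \notin tq$ for every $t \in S$. Therefore $\b S\,q$ misses $\closure{A\setminus B}$, which includes $L$ because $L \sub \closure A \cap U(S)$.
\end{proof}

\begin{corollary}\label{cor:groups}
For every infinite group $G$, there is an idempotent $e \in G^*$ that is both minimal and left-maximal in $G^*$. It can be chosen so that $\b G\,e$ is both minimal and maximal among the left ideals $\b G\,q$, $q \in G^*$.
\end{corollary}

\begin{proof}
Take $L$ as in Theorem~\ref{thm:prime}(2) and an idempotent $e \in L$, so that $L=\b G\,e$. If $q \in G^*$ and $L \sub \b G\,q$, then $q \in L$ by primeness. Hence $\b G\,q=L$.
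\end{proof}

\begin{remark}
The non-uniform ultrafilters in Theorem~\ref{thm:prime}(2) cannot, in general, be handled by making $L$ a weak $P_{\k^+}$-set in $S^*$. Suppose $\k^{\aleph_0}=\k$, and choose one free ultrafilter on each countably infinite subset of $S$. This gives a dense subset of $S^*$ of size at most $\k$ that is disjoint from $U(S)$.
\end{remark}

The ambient group was used to form the sets $D_j$ and the elements $ts^{-1}$. We do not know whether it is needed.

\begin{question}
If $S$ is an uncountable cancellative semigroup, must some minimal left ideal of $\b S$ be prime in $S^*$?
\end{question}

\end{document}
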